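# A short proof that full ground store carries a BI-hyperdoctrine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polzer and Goncharov constructed a model of higher-order separation logic for full ground store. Their main theorem says that the upward closed sets of hidden heaplets form an internally complete Heyting BI-algebra in a presheaf category. We give an elementary, self-contained proof, for the same algebra and in the same generality. It rests on one lemma about the operator "holds after allocating some garbage". The rest is a calculation with images and preimages of sets.

## 1. Introduction

**Previous results.** Kammar, Levy, Moss and Staton [8] gave a monad for full ground store, in which dynamically allocated cells may hold pointers to other cells. Polzer and Goncharov [11] built a corresponding object $\Theta$ of assertions that are insensitive to garbage. Their main result [11, Theorem 23] is that $\Theta$ is an internally complete Heyting BI-algebra, and hence gives a BI-hyperdoctrine in the sense of Biering, Birkedal and Torp-Smith [2]. Numbers in [11] refer to the extended version.

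Their proof has four stages.

1. It passes to a second presheaf topos, over a category of partial initializations. This topos is De Morgan, so its object $2$ is internally complete.
2. It transfers completeness along a right Kan extension and identifies the result with the powerset of a coend (Proposition 15, Theorem 16).
3. It transfers completeness again, along a retraction onto $\Theta$, translating between internal and indexed joins (Lemma 20).
4. It treats the separating connectives (Lemmas 18, 21 and 22).

I know of no other proof. There are general constructions of BI-hyperdoctrines from partial commutative monoids and resource algebras [2, 3], and later presheaf, sheaf and fibrational treatments of separation logic [1, 10, 13]. The most recent of these [10, §2] still cites [11] as a model that does not come from a resource algebra.

**What is new.** The theorem is that of [11]; the contribution is the proof. We represent an assertion in any context as a plain set of states, and write existential quantification as

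$$\exists_f\varphi=\Diamond f[\varphi],$$

a direct image followed by a closure operator. A single lemma about $\Diamond$ then shows that separating conjunction is well defined, that $\Theta$ is internally complete, and that both implications commute with substitution. No topos theory, Kan extension, ambient Boolean algebra or retraction is needed. The proof invokes no result from [11] or from any other reference.

**Ideas used.** Interpreting $\exists$ by extending the heap goes back to Calcagno, O'Hearn and Bornat [4, 5], and our formula unfolds to the one derived in [11]. Closure operators compatible with a multiplication are familiar as nuclei [12]; Frumin [6] uses them to build BI-algebras. The link between Frobenius reciprocity and preservation of implication is due to Lawvere [9]; see also Joyal and Tierney [7]. The two heap manipulations in our lemma, copying fresh cells and restricting a splitting, also occur in [11], and the first already in [8].

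## 2. The theorem

### Heaplets

Fix a set $\mathcal S$ of sorts and a countably infinite set of locations. A *layout* is a finite set of locations, called *cells*, each labelled with a sort. Layouts and sort-preserving injections form a category $\mathbf W$. For a functor $X\colon\mathbf W\to\mathbf{Set}$ we write $\sigma x$ for $(X\sigma)(x)$.

Fix an arbitrary functor $R_S\colon\mathbf W\to\mathbf{Set}$ for each sort $S$. A *heaplet* over $w$ is a partial function $h$ on $w$ whose value at a cell of sort $S$, if defined, lies in $R_Sw$. We write $h\le h'$ if $h'$ extends $h$, and $h\uplus k$ for the union of two heaplets with disjoint domains.

For $\sigma\colon w\to v$, the heaplet $\sigma h$ over $v$ has domain $\sigma[\operatorname{dom}h]$ and values $(\sigma h)(\sigma\ell)=\sigma(h(\ell))$. This action is functorial and preserves $\le$ and $\uplus$. A heaplet $k$ over $v$ is *fresh for* $\sigma$ if its domain misses the image of $\sigma$.

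### Predicates

Let $X\colon\mathbf W\to\mathbf{Set}$. An *$X$-state* consists of a layout $w$, an element $x\in Xw$ and a heaplet $h$ over $w$. We write it $(x,h)$, leaving $w$ implicit. *Garbage extension* is the relation

$$(x,h)\preceq(\sigma x,\ \sigma h\uplus k)\qquad(\sigma\colon w\to v,\ k\text{ fresh for }\sigma).$$

It is reflexive. It is also transitive: if $k$ is fresh for $\sigma$ and $m$ is fresh for $\tau$, then $\tau k\uplus m$ is fresh for $\tau\sigma$. Let $\sim$ be the equivalence relation it generates.

A *predicate on $X$* is a union $\varphi$ of $\sim$-classes that is *upward closed*: if $(x,h)\in\varphi$ and $h\le h'$, then $(x,h')\in\varphi$. Let $\operatorname{Pred}X$ be the set of predicates on $X$, ordered by inclusion, and let $\top$ be the set of all $X$-states. For arbitrary sets $A,B$ of $X$-states put

$$A\star B=\{(x,h_1\uplus h_2):(x,h_1)\in A,\ (x,h_2)\in B\}.$$

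Finally, define $\Theta\colon\mathbf W\to\mathbf{Set}$ by

$$\Theta w=\operatorname{Pred}\mathbf W(w,-),\qquad(\Theta\tau)(\varphi)=\{(\rho,h):(\rho\tau,h)\in\varphi\}.$$

This is the definition of [11, §6] written out. There $R_S$ is called $\mathsf{range}(S)$, the heaplets over $w$ form $\hat Hw$, and the pairs $(\sigma,k)$ are the partial initializations. The $\sim$-classes of $\mathbf W(w,-)$-states are the hidden heaplets $\hat P\hat Hw$, and $\Theta\tau$ is preimage under $\mathsf{hide}_\tau$. The separating conjunction of [11] consists of the classes that meet $\varphi\star\psi$. We will show that $\varphi\star\psi$ is already a union of classes, so the two operations coincide.

### Statement

We use the notions of [11, Definitions 9 and 11].

A *(Heyting) BI-algebra* is a Heyting algebra with a commutative monoid operation $\star$ such that each map $(-)\star\psi$ has a right adjoint $\psi\mathbin{-\!\star}(-)$. An *internal* BI-algebra in $[\mathbf W,\mathbf{Set}]$ amounts to a functor $L$ from $\mathbf W$ to BI-algebras and their homomorphisms. Each $\operatorname{Nat}(X,L)$ is then a BI-algebra under the pointwise operations.

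Such an $L$ is *internally complete* if, for every $f\colon X\to Y$, precomposition $f^*\colon\operatorname{Nat}(Y,L)\to\operatorname{Nat}(X,L)$ has a left adjoint $\exists_f$, and the *Beck–Chevalley condition* $g^*\exists_f=\exists_q\,p^*$ holds for every pullback

$$
\begin{array}{ccc}
X\times_YZ&\xrightarrow{\ q\ }&Z\\
{\scriptstyle p}\big\downarrow&&\big\downarrow{\scriptstyle g}\\
X&\xrightarrow{\ f\ }&Y.
\end{array}\tag{P}
$$

A *(higher-order) BI-hyperdoctrine* over a cartesian closed category is a contravariant functor to BI-algebras that is represented by an internal BI-algebra and has quantifiers and equality. Having quantifiers means that substitution along each projection $X\times Y\to X$ has both adjoints, naturally in $X$. Having equality means that for each diagonal $\Delta\colon X\to X\times X$ there is an element $\mathrm{eq}_X$ such that $\mathrm{eq}_X\le\varphi$ iff $\top\le\Delta^*\varphi$.

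**Theorem (Polzer–Goncharov).** *The functor $\Theta$, with union, intersection, and the multiplication $\star$ with unit $\top$, is an internally complete Heyting BI-algebra in $[\mathbf W,\mathbf{Set}]$. Consequently $\operatorname{Nat}(-,\Theta)$ is a BI-hyperdoctrine.*

## 3. Proof

Throughout, $\otimes$ stands for either $\cap$ or $\star$. Both operations are associative and commutative and distribute over arbitrary unions. For $\star$ this is immediate from its definition, since $\uplus$ is associative and commutative.

### 3.1 Sets of states

For a set $A$ of $X$-states put

$$\Diamond A=\{s: s\preceq t\text{ for some }t\in A\}.$$

Since $\preceq$ is a preorder, $\Diamond$ is a closure operator. Call $A$ *monotone* if

$$(x,h)\in A\ \text{ and }\ \sigma h\le h'\quad\text{imply}\quad(\sigma x,h')\in A.$$

*The predicates are exactly the monotone sets fixed by $\Diamond$.* Indeed, a predicate is monotone because $(x,h)\preceq(\sigma x,\sigma h)$. A monotone set is upward closed and closed forwards along $\preceq$, and $\Diamond A=A$ says that $A$ is closed backwards along $\preceq$. In particular, for any set $A$ and predicate $\psi$,

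$$\Diamond A\subseteq\psi\iff A\subseteq\psi.\tag{1}$$

If $A$ and $B$ are monotone then so is $A\star B$, because any $h'\ge\sigma(h_1\uplus h_2)$ can be written as $\sigma h_1\uplus h_2'$ with $h_2'\ge\sigma h_2$.

A natural transformation $f\colon X\to Y$ acts on states by $(x,h)\mapsto(fx,h)$. Write $f[A]$ and $f^{-1}B$ for image and preimage. Both preserve monotone sets, since $f\sigma x=\sigma fx$. For arbitrary sets of states, and any pullback (P), we have

$$f^{-1}\Diamond B=\Diamond f^{-1}B,\tag{2}$$

$$f[A\otimes f^{-1}B]=f[A]\otimes B,\tag{3}$$

$$g^{-1}f[A]=q[p^{-1}A].\tag{4}$$

In each case the two sides unfold to the same condition:

- In (2), $(x,h)$ belongs iff $(\sigma fx,\sigma h\uplus k)\in B$ for some $\sigma$ and some $k$ fresh for $\sigma$.
- In (3) for $\star$, $(y,h)$ belongs iff there are $x$ with $fx=y$ and a splitting $h=h_1\uplus h_2$ with $(x,h_1)\in A$ and $(y,h_2)\in B$. For $\cap$, replace the splitting by $h_1=h_2=h$.
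- In (4), $(z,h)$ belongs iff $(x,h)\in A$ for some $x$ with $fx=gz$, since pullbacks are computed pointwise.

### 3.2 The closure lemma

**Lemma.** *Let $A$ be a monotone set of $X$-states and $\psi$ a predicate on $X$. Then*

(a) *$\Diamond A$ is a predicate;*

(b) *$\Diamond(A\otimes\psi)=(\Diamond A)\otimes\psi$.*

*Proof.* (a) It suffices to show that $\Diamond A$ is monotone. Let $(x,h)\in\Diamond A$, say $(\sigma x,\sigma h\uplus k)\in A$ with $k$ fresh for $\sigma\colon w\to u$. Let $\tau\colon w\to v$ and $\tau h\le h'$.

Form a layout $v'$ by adding to $v$ a new copy of each cell of $u\setminus\sigma[w]$, and let $\sigma'\colon v\to v'$ be the inclusion. Let $\tau'\colon u\to v'$ send $\sigma\ell$ to $\tau\ell$ and every other cell to its copy. Then $\tau'$ is a sort-preserving injection, $\tau'\sigma=\sigma'\tau$, and $\tau'k$ is fresh for $\sigma'$. Moreover,

$$\tau'(\sigma h\uplus k)=\sigma'\tau h\uplus\tau'k\ \le\ \sigma'h'\uplus\tau'k.$$

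As $A$ is monotone, it contains $(\sigma'\tau x,\ \sigma'h'\uplus\tau'k)$. This state is a garbage extension of $(\tau x,h')$, so $(\tau x,h')\in\Diamond A$.

(b) For $\cap$, use that $s\in\psi\iff t\in\psi$ whenever $s\preceq t$.

For $\star$, first suppose $(x,h)\preceq(\sigma x,\sigma h\uplus k)\in A\star\psi$. The splitting that witnesses this membership partitions the cells of $\sigma h$ and those of $k$. It therefore gives splittings $h=h_1\uplus h_2$ and $k=k_1\uplus k_2$ with

$$(\sigma x,\sigma h_1\uplus k_1)\in A,\qquad(\sigma x,\sigma h_2\uplus k_2)\in\psi.$$

Hence $(x,h_1)\in\Diamond A$ and $(x,h_2)\in\Diamond\psi=\psi$, so $(x,h)\in(\Diamond A)\star\psi$.

Conversely, suppose $h=h_1\uplus h_2$ with $(x,h_1)\preceq(\sigma x,\sigma h_1\uplus k)\in A$ and $(x,h_2)\in\psi$. Then $(\sigma x,\sigma h_2)\in\psi$, and $k$ is disjoint from $\sigma h_2$ by freshness. So $(\sigma x,\sigma h\uplus k)\in A\star\psi$, and $(x,h)\in\Diamond(A\star\psi)$. ∎

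### 3.3 Proof of the theorem

**Step 1: $\operatorname{Pred}X$ is a BI-algebra.** By their definition, predicates are closed under arbitrary unions and intersections. If $\varphi$ and $\psi$ are predicates, then $\varphi\star\psi$ is monotone, and it is fixed by $\Diamond$ by part (b) of the lemma. So it is a predicate. Upward closure gives $\varphi\star\top=\varphi$. Since $\otimes$ distributes over unions, $(-)\otimes\psi$ has the right adjoint

$$\psi\multimap\chi=\bigcup\{\varphi\in\operatorname{Pred}X:\varphi\otimes\psi\subseteq\chi\}.$$

This is the Heyting implication when $\otimes$ is $\cap$, and the separating implication when $\otimes$ is $\star$.

**Step 2: existential quantifiers.** Let $f\colon X\to Y$. The map $f^{-1}$ preserves monotone sets, so by (2) it sends predicates to predicates. By part (a) of the lemma, so does

$$\exists_f\varphi=\Diamond f[\varphi].$$

By (1), for $\psi\in\operatorname{Pred}Y$,

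$$\exists_f\varphi\subseteq\psi\iff f[\varphi]\subseteq\psi\iff\varphi\subseteq f^{-1}\psi.$$

Thus $\exists_f$ is left adjoint to $f^{-1}$. Identities (2) and (4) give the Beck–Chevalley condition:

$$g^{-1}\exists_f\varphi=\Diamond g^{-1}f[\varphi]=\Diamond q[p^{-1}\varphi]=\exists_q\,p^{-1}\varphi.\tag{5}$$

Identity (3) and part (b) of the lemma give Frobenius reciprocity for both conjunctions:

$$\exists_f(\varphi\otimes f^{-1}\psi)=\Diamond(f[\varphi]\otimes\psi)=(\exists_f\varphi)\otimes\psi.\tag{6}$$

**Step 3: $f^{-1}$ is a homomorphism of BI-algebras.** It preserves all unions and intersections. It preserves $\star$ because $f$ leaves heaplets unchanged. For every $\varphi\in\operatorname{Pred}X$, the adjunctions and (6) give

$$
\begin{aligned}
\varphi\subseteq f^{-1}(\psi\multimap\chi)
&\iff(\exists_f\varphi)\otimes\psi\subseteq\chi\\
&\iff\exists_f(\varphi\otimes f^{-1}\psi)\subseteq\chi\\
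&\iff\varphi\subseteq f^{-1}\psi\multimap f^{-1}\chi.
\end{aligned}
$$

So $f^{-1}$ preserves both implications.

For $\tau\colon w\to v$, the map $\Theta\tau$ is preimage along the transformation $\mathbf W(v,-)\to\mathbf W(w,-)$ given by $\rho\mapsto\rho\tau$. Hence $\Theta$ is an internal BI-algebra.

**Step 4: $\operatorname{Pred}X\cong\operatorname{Nat}(X,\Theta)$.** This is the usual Yoneda argument. For $x\in Xw$, let $\bar x\colon\mathbf W(w,-)\to X$ be $\rho\mapsto\rho x$. Given a predicate $\varphi$, or a natural transformation $\alpha\colon X\to\Theta$, put

$$\alpha_\varphi(x)=\bar x^{-1}\varphi,\qquad\varphi_\alpha=\{(x,h):(\mathrm{id},h)\in\alpha(x)\}.$$

The family $\alpha_\varphi$ is natural because $\rho(\tau x)=(\rho\tau)x$, and clearly $\varphi_{\alpha_\varphi}=\varphi$. Naturality of $\alpha$ gives

$$(\rho x,h)\in\varphi_\alpha\iff(\mathrm{id},h)\in\alpha(\rho x)\iff(\rho,h)\in\alpha(x),$$

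that is, $\bar x^{-1}\varphi_\alpha=\alpha(x)$. This also shows that $\varphi_\alpha$ is a predicate: every $\le$-step or $\preceq$-step from $(x,h)$ is the image under $\bar x$ of such a step from $(\mathrm{id},h)$, and $\alpha(x)$ is a predicate.

The two constructions are therefore mutually inverse. The bijection is natural in $X$ because $f\circ\bar x=\overline{fx}$. It is an isomorphism of BI-algebras because each $\bar x^{-1}$ is a homomorphism. Step 2 now says precisely that $\Theta$ is internally complete.

**Step 5: the hyperdoctrine.** Since $f^{-1}$ preserves unions, it has the right adjoint

$$\forall_f\varphi=\bigcup\{\psi\in\operatorname{Pred}Y:f^{-1}\psi\subseteq\varphi\}.$$

Applying (5) to the transposed square gives $f^{-1}\exists_g=\exists_p\,q^{-1}$. Taking right adjoints gives $g^{-1}\forall_f=\forall_q\,p^{-1}$. When $f$ is a product projection, this identity and (5) are the required naturality of the quantifiers. Equality is $\mathrm{eq}_X=\exists_\Delta\top$. Finally, $[\mathbf W,\mathbf{Set}]$ is cartesian closed, like every presheaf category. ∎

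## 4. The explicit semantics

The proof is complete. Adjoints are unique, so our implications and quantifiers are those of [11]. That paper also gives explicit formulas for them, which the lemma recovers in a few lines.

**Proposition.** *Let $f\colon X\to Y$, and let $\varphi,\psi,\chi$ be predicates on $X$. Let $\sigma$ range over the morphisms out of the layout of the given state.*

1. *$(y,h)\in\exists_f\varphi$ iff $(x,\sigma h\uplus k)\in\varphi$ for some $\sigma$, some $k$ fresh for $\sigma$, and some $x$ with $fx=\sigma y$.*
2. *$(y,h)\in\forall_f\varphi$ iff $(x,\sigma h)\in\varphi$ for all $\sigma$ and all $x$ with $fx=\sigma y$.*
3. *$(x,h)\in(\psi\Rightarrow\chi)$ iff, for all $\sigma$ and all $h'\ge\sigma h$, $(\sigma x,h')\in\psi$ implies $(\sigma x,h')\in\chi$.*
4. *$(x,h)\in(\psi\mathbin{-\!\star}\chi)$ iff, for all $\sigma$ and all $m$ disjoint from $\sigma h$, $(\sigma x,m)\in\psi$ implies $(\sigma x,\sigma h\uplus m)\in\chi$.*

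*Proof.* Clause 1 is the definition of $\exists_f$. For a state $s=(x,h)$, the least monotone set containing $s$ is

$${\uparrow}s=\{(\sigma x,h'):\sigma h\le h'\}.$$

By (1), a predicate contains $s$ iff it contains the predicate $\Diamond{\uparrow}s$. The adjunctions, together with (1), (2) and part (b) of the lemma, give

$$
\begin{aligned}
s\in\forall_f\varphi&\iff f^{-1}\Diamond{\uparrow}s\subseteq\varphi\iff f^{-1}{\uparrow}s\subseteq\varphi,\\
s\in(\psi\multimap\chi)&\iff(\Diamond{\uparrow}s)\otimes\psi\subseteq\chi\iff({\uparrow}s)\otimes\psi\subseteq\chi.
\end{aligned}\tag{7}
$$

Unfolding the right-hand sides gives clauses 2–4. In clauses 2 and 4 it suffices to test $h'=\sigma h$, because $\varphi$ and $\chi$ are upward closed. ∎

Clause 1 is the formula of [11]. The other formulas there (Theorem 16, Lemma 22 and Figure 5) test more states than ours. Where we test only the garbage extensions with empty $k$, they test all garbage extensions in the case of $\forall$, and all $\sim$-equivalent states in the case of the implications. Their conditions therefore imply ours. Conversely, membership in a predicate is $\sim$-invariant, so our clauses can be applied with $\sigma=\mathrm{id}$ at each state they test. The formulas are thus equivalent.

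**Remark.** With the action $h\mapsto\sigma h$, heaplets form an ordered partial commutative monoid $H$ in $[\mathbf W,\mathbf{Set}]$ itself. The monotone sets are the upward closed subfunctors of $X\times H$, which are the assertions of the standard model over $H$. The right-hand sides of (7) describe the universal quantifiers and implications of that model. So $\Theta$ is a BI-subalgebra of a standard monoid model, closed under $\forall$. Only the left adjoints $\exists_f$ need correcting, and $\Diamond$ is the correction.

The correction cannot be dropped. Take the example $\exists\ell.\ \ell\hookrightarrow5$ from [11]. The direct image of $\{(\ell,h):h(\ell)=5\}$ in the terminal context omits the empty heaplet, whereas its closure under $\Diamond$ is $\top$.
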